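\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\DeclareMathOperator{\ch}{ch}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Mah{\mathsf{m}}

\begin{document}
\title[Effective uniqueness of Haar measure]{Effective uniqueness of Haar measure for all algebraic actions of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable amenable group act with finite entropy by automorphisms of a compact group. We prove that if Haar measure is the only measure of maximal entropy, then this uniqueness is effective, with the optimal exponent $1/2$. No hyperbolicity, expansiveness or rate of mixing is assumed. For $\Z^d$-actions we find the best constant up to an absolute factor. It is bounded over all ergodic toral automorphisms if and only if Lehmer's conjecture holds. In Ornstein's metric the result fails: we construct an algebraic action of the lamplighter group that has completely positive entropy and is not Bernoulli.
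\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A chaotic system typically preserves a great many measures, and one of them is singled out by having the largest entropy. Once this measure $m$ is known to be unique, one would like to know how far from it a measure $\mu$ of almost maximal entropy can be. The expected answer, for regular functions $f$, is
\begin{equation}\label{eqn:EKP}
\left|\int f\,d\mu-\int f\,dm\right|\le c(f)\,\big(h(m)-h(\mu)\big)^{1/2}.
\end{equation}
The question goes back to Einsiedler and Polo \cite{Polo}, who studied the doubling map and hyperbolic toral automorphisms. Kadyrov \cite{Kad} proved \eqref{eqn:EKP} for subshifts of finite type, repellers and Axiom A diffeomorphisms. These proofs, and the later ones recalled below, draw the rate from hyperbolicity or from a quantitative form of mixing. The main goal of this paper is to show that for group automorphisms, where the question began, no such input is needed. Uniqueness alone implies \eqref{eqn:EKP}.

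We first describe the systems. Let $\Gamma$ be a countably infinite amenable group acting by continuous automorphisms on a compact metrizable group $X$. We call this an \emph{algebraic action}. Let $m$ be the Haar probability measure. We assume throughout that its entropy $h(m)$ is finite. An \emph{invariant measure} is a $\Gamma$-invariant Borel probability measure $\mu$, not necessarily ergodic, and its \emph{deficit} is
$$\Delta(\mu)=h(m)-h(\mu)\ge 0.$$
The action has \emph{completely positive entropy} if every nontrivial measurable factor of $(X,m)$ has positive entropy. Our main result is the following.

\begin{thm}\label{thm:main}
For an algebraic action of finite entropy the following are equivalent.
\begin{enumerate}
\item[(a)] $m$ is the only invariant measure of maximal entropy.
\item[(b)] The action has completely positive entropy.
\item[(c)] For every nontrivial irreducible unitary representation $\pi$ of $X$ and every unit vector $\xi$, the factor of $(X,m)$ generated by $x\mapsto\pi(x)\xi$ has positive entropy.
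\item[(d)] For every nontrivial irreducible unitary representation $\pi$ of $X$ there is $\kappa<\infty$ such that every invariant measure $\mu$ satisfies
$$\Big\|\int \pi\,d\mu\Big\|^2\le \kappa\,\Delta(\mu).$$
\end{enumerate}
\end{thm}

The equivalence of (a) and (b) is due to Berg \cite{Berg} for $\Z$, to Lind, Schmidt and Ward \cite{LSW} for $\Z^d$, and to Chung and Li \cite{CL} in general. The new assertion is (d). It says that \eqref{eqn:EKP} holds for every trigonometric polynomial on $X$.

Suppose now that $X$ is abelian. We regard characters as homomorphisms $\chi:X\to\T=\R/\Z$ and put $\hat\mu(\chi)=\int e^{2\pi i\chi}\,d\mu$. For $\chi\neq0$ let $\kappa(\chi)$ be the least constant such that $|\hat\mu(\chi)|^2\le\kappa(\chi)\Delta(\mu)$ for all invariant $\mu$. Let $h_\chi$ be the entropy of the factor of $(X,m)$ generated by $\chi$.

\begin{thm}\label{thm:const}
Let $X$ be abelian, assume the conditions of Theorem~\ref{thm:main}, and let $\chi\ne0$.
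\begin{enumerate}
\item[(i)] There are invariant measures $\mu$ with $\Delta(\mu)$ positive and arbitrarily small such that $|\hat\mu(\chi)|^2\ge\frac45\Delta(\mu)$. Thus the exponent $1/2$ can never be improved.
\item[(ii)] If $\Gamma=\Z^d$, then
$$\frac{4/5}{\min(1,h_\chi)}\le\kappa(\chi)\le\frac{117}{\min(1,h_\chi)}.$$
\end{enumerate}
\end{thm}

For $\Z^d$-actions $h_\chi$ is the logarithmic Mahler measure $\Mah(f)=\int_{\T^d}\log|f|$ of a Laurent polynomial $f$ with integer coefficients \cite{LSW}. Lehmer's conjecture asserts that the positive values of $\Mah$ on $\Z[u]$ are bounded away from zero.

\begin{cor}\label{cor:lehmer}
There is an absolute constant $C$ such that $\kappa(\chi)\le C\log^3(n+1)$ for every ergodic automorphism of $\T^n$ and every $\chi\ne0$. A bound independent of $n$ holds if and only if Lehmer's conjecture is true.
\end{cor}

A uniform bound on characters passes to H\"older functions. We write $\|\Phi\|_\beta$ for the sum of the supremum norm and the $\beta$-H\"older constant of $\Phi$.

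\begin{thm}\label{thm:holder}
Let $X$ be abelian and suppose that $\kappa=\sup_{\chi\ne0}\kappa(\chi)$ is finite. Let $p:X\to\T^n$ be a continuous homomorphism and let $0<\beta\le1$. Then for every invariant $\mu$ and every $\beta$-H\"older function $\Phi$ on $\T^n$,
$$\left|\int\Phi\circ p\,d\mu-\int\Phi\circ p\,dm\right|\le C(n,\beta)\,\|\Phi\|_\beta\,\big(\kappa\Delta(\mu)\big)^{1/2}.$$
The number $\kappa$ is finite for every closed shift-invariant subgroup of $(\T^r)^{\Z^d}$ of finite entropy that has a unique measure of maximal entropy.
\end{thm}

In particular, \eqref{eqn:EKP} holds for H\"older functions and all ergodic automorphisms of $\T^n$, hyperbolic or not, with a constant that does not depend on the automorphism. The theorem also covers $\Z^2$-actions such as the one defined by the polynomial $3-u_1-u_1^{-1}-u_2-u_2^{-1}$, which is not expansive and has no nonzero summable homoclinic point \cite{LSV}.

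For subshifts of finite type over $\Z$, effective uniqueness is known to hold in Ornstein's $\bar d$-metric as well \cite{CK,Max}. Here $\bar d(\mu,\mu')$ is the infimum, over invariant joinings, of the probability that the two symbols at the identity differ. Our next result shows that Theorem~\ref{thm:main} has no such strengthening, at any rate.

\begin{thm}\label{thm:dbar}
Let $\Gamma$ be a countable amenable group containing $\bigoplus_\N\Z/2\Z$, for instance the lamplighter group. There is a closed shift-invariant subgroup $X\subset\F_4^{\Gamma}$ with completely positive entropy such that
\begin{enumerate}
\item[(i)] there are invariant measures $m_n$ on $X$ with $\Delta(m_n)\to0$ and $\bar d(m_n,m)\ge1/4$;
\item[(ii)] $(X,m)$ is not a factor of a Bernoulli shift.
\end{enumerate}
\end{thm}

Rudolph and Schmidt \cite{RS} proved that an algebraic $\Z^d$-action on a compact abelian group is Bernoulli if it has completely positive entropy. By (ii), their theorem does not extend to finitely generated metabelian groups. The counterexamples we know of, such as \cite{ABS}, are for nonamenable groups. We do not decide what happens for polycyclic groups. For recent work relating uniqueness of equilibrium measures to the Bernoulli property, see \cite{Aus}.

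Let us compare with earlier results. Polo \cite{Polo} obtained the exponent $1/3$. Besides \cite{Kad}, effective uniqueness has been proved for diagonal actions on homogeneous spaces \cite{Ruhr,Kha,KMor}, for strongly positively recurrent Markov shifts \cite{RuS} and diffeomorphisms \cite{BCS}, and for lattice systems with Gaussian concentration \cite{CR}. R\"uhr and Sarig \cite{RuS} showed that the exponent $1/2$ is sharp for Markov shifts. They also showed that a countable Markov shift with a unique measure of maximal entropy satisfies \eqref{eqn:EKP} only if it is strongly positively recurrent. So the implication from (a) to (d) is a special feature of algebraic actions. As far as we know, no rate was available for general algebraic actions even when $\Gamma=\Z^2$.

Our method is to amplify a small bias. From $\mu$ we build an invariant measure whose deficit is at most $k$ times larger, and which has a Fourier coefficient close to $1$ wherever $\mu$ has one much larger than $k^{-1/2}$. This is an ergodic version of the almost-periodicity argument of Croot and Sisask \cite{CS}, and in \S\ref{sec:holder} we iterate it as Sanders does in \cite{San}. In the abelian case, the passage from positive entropy to a Gaussian bound is close in spirit to Pisier's entropy criterion for Sidon sets \cite{Pis}. The proof of Theorem~\ref{thm:const}(ii) combines linear prediction \cite{HL} with a splitting martingale modelled on channel polarization \cite{Ari}. The quantity $\min(1,\Mah(f))$ plays a similar role in the work of Breuillard and Varj\'u \cite{BV} on Bernoulli convolutions. The group in Theorem~\ref{thm:dbar} is an infinite concatenation of Reed--Solomon codes. Hierarchical group shifts over locally finite groups were used for another purpose by Meyerovitch \cite{Mey}.

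Finally, we give an application to exceptional sets. Equip $\T^n$ with the metric given by the maximum norm. For an automorphism $A$ of $\T^n$ let
$$E(x_0,\delta)=\{x\in\T^n: A^jx\notin B(x_0,\delta)\text{ for all }j\ge0\}.$$

\begin{thm}\label{thm:dim}
For every $n$ there is $c_n>0$ such that, for every ergodic automorphism $A$ of $\T^n$, every $x_0$ and every $0<\delta\le1/4$,
$$h_{\rm top}(A|_{E(x_0,\delta)})\le h(m)-\frac{c_n\delta^n}{\log^3(1/\delta)},\qquad
\dim_H E(x_0,\delta)\le n-\frac{c_n\delta^n}{\log^3(1/\delta)\,\log\|A\|}.$$
\end{thm}

For a fixed conformal repeller or exponentially mixing homogeneous flow, sharper estimates are known \cite{FP,KM}. The point here is that $c_n$ does not depend on $A$. We do not claim that the power of the logarithm is optimal.

In \S\ref{sec:haar} we collect the entropy inequalities we need. In \S\ref{sec:amp} we amplify and prove Theorems~\ref{thm:main} and \ref{thm:const}(i). The rest of Theorem~\ref{thm:const} and Corollary~\ref{cor:lehmer} are proved in \S\ref{sec:const}. The last three sections contain the proofs of Theorems~\ref{thm:holder}, \ref{thm:dbar} and \ref{thm:dim}.

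\section{Haar measure and entropy inequalities}\label{sec:haar}

Suppose that $\Gamma$ acts on a standard probability space, preserving the measure. By a \emph{variable} we mean a measurable equivariant map from this space to a Borel $\Gamma$-space. For a variable $y$ let $h(y)$ be the entropy of the factor it generates. For two variables put
$$h(z\mid y)=\sup_P\lim_{n\to\infty}\frac1{|F_n|}H\Big(\bigvee_{\gamma\in F_n}\gamma^{-1}P\ \Big|\ y\Big),$$
where $(F_n)$ is a left F\o lner sequence and $P$ runs over the finite partitions measurable with respect to $z$. The Abramov--Rokhlin formula \cite{WZ} states that
$$h(y,z)=h(y)+h(z\mid y).$$
It is clear from the definition that $h(z\mid y,y')\le h(z\mid y)$, with equality if $z$ and $y'$ are conditionally independent given $y$.

If $y$ is a function of $z$, a \emph{copy of $z$ over $y$} is a variable $z'$ such that $(z,z')$ is the relatively independent self-joining of $z$ over $y$. Then $z'$ has the same law as $z$, determines the same value of $y$, and satisfies
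\begin{equation}\label{eqn:copy}
h(z\mid z')=h(z\mid y).
\end{equation}

The first lemma contains the maximality of Haar measure and Yuzvinskii's addition formula. Both are well known, and we include the short proofs.

\begin{lem}\label{lem:max}
\begin{enumerate}
\item[(i)] Every invariant measure $\mu$ satisfies $h(\mu)\le h(m)$.
\item[(ii)] Let $X$ be abelian and let $p$ be a continuous equivariant homomorphism from $X$ to a compact group. Let $m_K$ be the Haar measure of $K=\ker p$. If $x$ has an invariant law on $X$, then $h(x\mid p(x))\le h(m_K)$. Equality holds if the law is $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x$ and $z$ be independent with laws $m$ and $\mu$. Then $xz$ has law $m$, so $h(m)+h(\mu)=h(x,z)=h(x,xz)\le2h(m)$.

(ii) Let $x'$ be a copy of $x$ over $p(x)$. Then $x-x'\in K$. By \eqref{eqn:copy}, and by (i) applied to $K$,
$$h(x\mid p(x))=h(x-x'\mid x')\le h(x-x')\le h(m_K).$$
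If $x$ has law $m$, then $x-x'$ has law $m_K$ and is independent of $x'$, so both inequalities are equalities.
\end{proof}

Next we bound the deficit of a measure that nearly preserves a partition. We write $P(x)$ for the atom of $P$ containing $x$, and $h_m(P)$ for the entropy of the process generated by $P$ under $m$.

\begin{lem}\label{lem:part}
Let $P$ be a finite Borel partition of $X$ and let $\nu$ be invariant. If $x$ and $w$ are independent with laws $m$ and $\nu$, then
$$\Delta(\nu)\ge h_m(P)-H\big(P(x)\mid P(xw)\big).$$
\end{lem}

\begin{proof}
Put $y=xw$ and $a=(P(\gamma x))_{\gamma\in\Gamma}$. Then
$$h(m)+h(\nu)=h(x,y)=h(y)+h(a\mid y)+h(x\mid a,y).$$
The three terms on the right are at most $h(m)$, $H(P(x)\mid P(y))$ and $h(x\mid a)=h(m)-h_m(P)$, respectively.
\end{proof}

\section{Amplification of Fourier coefficients}\label{sec:amp}

In this section we construct the amplified measure and deduce Theorem~\ref{thm:main}.

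\begin{lem}\label{lem:amp}
Let $\mu$ be invariant and let $k\ge1$. There are variables $z=(z_1,\dots,z_k)$ and $z'=(z_1',\dots,z_k')$, each with law $\mu^k$, and a variable $w\in X$ such that
$$z_i=z_i'w\quad\text{for }i=1,\dots,k.$$
The law $\nu_k$ of $w$ is invariant and satisfies $\Delta(\nu_k)\le k\Delta(\mu)$.
\end{lem}

\begin{proof}
Let $z$ have law $\mu^k$ and put $y=(z_2z_1^{-1},\dots,z_kz_1^{-1})$. Let $z'$ be a copy of $z$ over $y$. Since $z_iz_1^{-1}=z_i'(z_1')^{-1}$, the element $w=(z_i')^{-1}z_i$ does not depend on $i$. It is equivariant because $\Gamma$ acts by automorphisms. Lemma~\ref{lem:max}(i) gives $h(y)\le(k-1)h(m)$. The pairs $(w,z')$ and $(z,z')$ determine each other, so by \eqref{eqn:copy},
$$h(w)\ge h(w\mid z')=h(z\mid y)=k\,h(\mu)-h(y)\ge h(m)-k\Delta(\mu).\qedhere$$
\end{proof}

\begin{lem}\label{lem:bias}
Let $\pi$ be a finite dimensional unitary representation of $X$ and suppose that $\delta=\|\int\pi\,d\mu\|$ is positive. Then there is a unit vector $\xi$ such that
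$$\int\|\pi(w)\xi-\xi\|^2\,d\nu_k(w)\le\frac4{k\delta^2}.$$
\end{lem}

\begin{proof}
Choose unit vectors $\eta,\xi$ with $\int\pi(x)^*\eta\,d\mu(x)=\delta\xi$. Put
$$b=\frac1k\sum_{i=1}^k\pi(z_i)^*\eta,\qquad b'=\frac1k\sum_{i=1}^k\pi(z_i')^*\eta.$$
Each is an average of $k$ independent unit vectors with mean $\delta\xi$. Hence $\E\|b-\delta\xi\|^2$ and $\E\|b'-\delta\xi\|^2$ are at most $1/k$. Since $b'=\pi(w)b$, we have
$$\delta\|\pi(w)\xi-\xi\|\le\|b-\delta\xi\|+\|b'-\delta\xi\|.$$
Now take $L^2$ norms.
\end{proof}

The other ingredient is purely qualitative.

\begin{lem}\label{lem:qual}
Assume condition (c) of Theorem~\ref{thm:main}, and let $\pi$ be a nontrivial irreducible unitary representation. There is $\epsilon\in(0,1)$ such that $\Delta(\nu)\ge\epsilon$ whenever $\nu$ is invariant and $\int\|\pi(w)\xi-\xi\|^2d\nu(w)\le\epsilon$ for some unit vector $\xi$.
\end{lem}

\begin{proof}
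Suppose not. By compactness of the unit sphere there are a unit vector $\xi$ and invariant measures $\nu_j$ with $\Delta(\nu_j)\to0$ and $\int\|\pi(w)\xi-\xi\|^2d\nu_j\to0$. Every weak* limit of $(\nu_j)$ is supported on the stabilizer of $\xi$.

By (c) there is a finite partition $P$, measurable with respect to $x\mapsto\pi(x)\xi$, with $h_m(P)>0$. The function $w\mapsto m\{x:P(x)\ne P(xw)\}$ is continuous and vanishes on the stabilizer. So its integral against $\nu_j$ tends to $0$. By Fano's inequality, the conditional entropy in Lemma~\ref{lem:part} tends to $0$ as well. That lemma then gives $\liminf\Delta(\nu_j)\ge h_m(P)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (c). Let $\pi$ and $\epsilon$ be as in Lemma~\ref{lem:qual}, and let $\mu$ be invariant with $\delta=\|\int\pi\,d\mu\|>0$. Take $k=\lceil4/(\epsilon\delta^2)\rceil\le5/(\epsilon\delta^2)$. Lemmas~\ref{lem:amp}, \ref{lem:bias} and \ref{lem:qual} give
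$$\epsilon\le\Delta(\nu_k)\le k\Delta(\mu)\le\frac{5\Delta(\mu)}{\epsilon\delta^2}.$$
This is (d), with $\kappa=5/\epsilon^2$.

By the Peter--Weyl theorem, (d) implies (a). Also (b) implies (c), because $x\mapsto\pi(x)\xi$ is not constant.

It remains to deduce (b) from (a). Let $x$ have law $m$ and let $y$ be a factor of $x$ with zero entropy. Let $x'$ be a copy of $x$ over $y$ and put $w=(x')^{-1}x$. Then $h(w)\ge h(w\mid x')=h(x\mid y)=h(m)$, so $w$ has law $m$. For a nontrivial irreducible $\pi$ put $B=\E(\pi(x)\mid y)$. We get $0=\E\,\pi(w)=\E(B^*B)$, so $B=0$. By the Peter--Weyl theorem the factor $y$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}(i)]
Fix $0<t\le1$. Put $\phi=t\cos2\pi\chi$ and $\phi_n=\sum_{\gamma\in F_n}\phi\circ\gamma$. The Fourier coefficients of $e^{t\cos\theta}$ are nonnegative, and the constant one is at least $1+t^2/4$. Expanding the product, we obtain
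$$\int e^{\phi_n}\,dm\ge(1+t^2/4)^{|F_n|}.$$

Fix a translation invariant metric on $X$, and let $\omega$ be the modulus of continuity of $\phi$. Let $s_n(\epsilon)$ be the largest size of an $(F_n,\epsilon)$-separated set, and let $E_n$ be a set attaining it. The $(F_n,\epsilon)$-Bowen balls are translates of each other, so each has measure at most $1/s_n(2\epsilon)$. Those centred in $E_n$ cover $X$. Therefore
$$\sum_{x\in E_n}e^{\phi_n(x)}\ge s_n(2\epsilon)\,e^{-\omega(\epsilon)|F_n|}\,(1+t^2/4)^{|F_n|}.$$
So the topological pressure of $\phi$ is at least $h_{\rm top}+\log(1+t^2/4)>h(m)+t^2/5$.

By the variational principle for amenable groups \cite{MO}, there is an invariant $\mu$ with $t|\hat\mu(\chi)|-\Delta(\mu)\ge t^2/5$. Then $\mu\ne m$, so $0<\Delta(\mu)\le t$. Moreover,
$$|\hat\mu(\chi)|\ge\frac t5+\frac{\Delta(\mu)}t\ge2\sqrt{\Delta(\mu)/5}.\qedhere$$
\end{proof}

\section{The best constant for $\Z^d$-actions}\label{sec:const}

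In this section $\Gamma=\Z^d$ and $X$ is abelian. For $t\in\T$ we write $|t|$ for its distance to $0$. We will prove the following explicit form of Lemma~\ref{lem:qual}.

\begin{prop}\label{prop:explicit}
If $\nu$ is invariant and $\int|\chi|^2d\nu\le1/48$, then $\Delta(\nu)\ge\frac19\min(1,h_\chi)$.
\end{prop}

We fix such $\nu$ and $\chi$. The dual group $M$ of $X$ is a module over the group ring of $\Z^d$. We consider subgroups $\Lambda=2^{a_1}\Z\times\dots\times2^{a_d}\Z$ and identify their group rings $R_\Lambda$ with $\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$.

A finitely generated torsion $R_\Lambda$-module $L$ has a \emph{characteristic element} $\ch L$, defined up to units. It is the product, over the prime elements $\mathfrak p$, of $\mathfrak p$ raised to the length of the localization $L_{(\mathfrak p)}$. It is multiplicative in short exact sequences. It equals $\gcd I$ when $L=R_\Lambda/I$, and it equals the determinant when $L$ is presented by a square matrix \cite[Ch.~VII, \S4]{Bou}. By \cite{LSW}, the $\Lambda$-action on the dual of $L$ has Haar entropy $\Mah(\ch L)$.

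A \emph{cell} is a triple $Q=(\Lambda,N,\psi)$, where $N\subset M$ is an $R_\Lambda$-submodule and $\psi$ is a $\Z^d$-translate of $\chi$. Put $N'=N+R_\Lambda\psi$ and write $N'/N\cong R_\Lambda/I$. The ideal $I$ is nonzero, since $X$ has finite entropy and $\T^\Lambda$ does not. We identify a submodule with the factor of $X$ that its characters generate. Let $h_\nu(Q)=h(N'\mid N)$, computed for the measure $\nu$ and the action of $\Lambda$, and put
$$f_Q=\gcd I,\qquad h(Q)=\Mah(f_Q),\qquad D(Q)=h(Q)-h_\nu(Q).$$
Lemma~\ref{lem:max}(ii), applied to the restriction map from the dual of $N'$ to the dual of $N$, shows that $D(Q)\ge0$. For the cell $Q_0=(\Z^d,0,\chi)$ the same lemma, applied to the map from $X$ to the dual of the submodule generated by $\chi$, gives
\begin{equation}\label{eqn:root}
h(Q_0)=h_\chi,\qquad D(Q_0)\le\Delta(\nu).
\end{equation}

We first treat cells whose entropy is not small.

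\begin{lem}\label{lem:cell}
If $h(Q)\ge\log2$, then $D(Q)\ge1/6$.
\end{lem}

\begin{proof}
All entropies in this proof are taken for $\nu$ and $\Lambda\cong\Z^d$. Write $f=f_Q=\sum_\gamma f_\gamma u^\gamma$ and $I=fJ$, where $\gcd J=1$. Put $N''=N+R_\Lambda f\psi$. Then $N''/N\cong R_\Lambda/J$ has characteristic element $1$. So $h(N''\mid N)=0$ by Lemma~\ref{lem:max}(ii), and $h_\nu(Q)=h(N'\mid N'')$.

For $\lambda\in\Lambda$ let $t_\lambda\in[-1/2,1/2)$ be the representative of the value of the character $u^\lambda\psi$. This is a stationary real process with $\E t_0^2\le1/48$. Put
$$v_\lambda=\sum_\gamma f_\gamma t_{\lambda+\gamma},\qquad a_\lambda=\lfloor v_\lambda\rfloor.$$
The process $a$ takes finitely many values. The fractional parts of the $v_\lambda$ are measurable with respect to $N''$.

We claim that $h(t\mid v)=0$. If $t'$ is a copy of $t$ over $v$, then $h(t\mid v)\le h(t-t')$. The variable $t-t'$ lies in the compact shift space of those $w\in[-1,1]^\Lambda$ that solve $\sum_\gamma f_\gamma w_{\lambda+\gamma}=0$ for all $\lambda$. A cube of side $\ell$ supports $\ell^d-O(\ell^{d-1})$ of these equations, and they are linearly independent because $\R[\Lambda]$ is a domain. The restrictions of solutions to the cube therefore lie in the unit ball, for the maximum norm, of a space of dimension $O(\ell^{d-1})$. This ball is covered by $(3/\epsilon)^{O(\ell^{d-1})}$ balls of radius $\epsilon$. So the shift space has zero topological entropy, which proves the claim.

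Let $\prec$ be the lexicographic order on $\Lambda$. Let $\mathcal F$ be the $\sigma$-algebra generated by $N''$ and the $a_\lambda$ with $\lambda\prec0$. The claim and the chain rule give
$$h_\nu(Q)\le h(a\mid N'')\le H(a_0\mid\mathcal F).$$

We now predict $a_0$ from the past. Fix $\epsilon>0$. By approximating $\log\max(|f|,\tau)$ for small $\tau>0$, we find an even real trigonometric polynomial
$$q=q_0+\sum_{\lambda\prec0}q_\lambda(u^\lambda+u^{-\lambda})$$
with $q\ge\log|f|$ on $\T^d$ and $q_0\le h(Q)+\epsilon$. The function $g=\exp(-2\sum_{\lambda\prec0}q_\lambda u^\lambda)$ has an absolutely convergent expansion $1+\sum_{\lambda\prec0}g_\lambda u^\lambda$ with real coefficients. On $\T^d$ we have $|gf|=e^{q_0-q}|f|\le e^{q_0}$. Put
$$s=v_0+\sum_{\lambda\prec0}g_\lambda v_\lambda.$$
This is the process $t$ filtered by $gf$, so the spectral theorem gives $\E s^2\le e^{2q_0}/48$. Also $s-a_0$ is $\mathcal F$-measurable.

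Let $U$ be uniform on $[-1/2,1/2]$ and independent of everything else. Then $H(a_0\mid\mathcal F)$ is the conditional differential entropy of $s+U$ given $\mathcal F$. Gaussians maximize differential entropy for a given second moment, so
$$h_\nu(Q)\le\frac12\log\Big(2\pi e\Big(\frac{e^{2q_0}}{48}+\frac1{12}\Big)\Big).$$
Let $\epsilon\to0$ and use $e^{-2h(Q)}\le1/4$. We obtain $D(Q)\ge\frac12\log\frac{24}{2\pi e}>\frac16$.
\end{proof}

To reach small entropies we split cells. Let $Q=(\Lambda,N,\psi)$ and $1\le i\le d$. Let $\Lambda'\subset\Lambda$ be the subgroup of index two obtained by replacing $u_i$ with $u_i^2$. The \emph{children of $Q$ in direction $i$} are
$$Q'=(\Lambda',N,\psi),\qquad Q''=(\Lambda',N+R_{\Lambda'}\psi,u_i\psi).$$
Let $\deg_jQ$ be the difference between the largest and the smallest exponent of the $j$-th variable in $f_Q$.

\begin{lem}\label{lem:split}
The averages of $h$ and $D$ over the two children are $h(Q)$ and $D(Q)$. The average of $\deg_j$ is $\deg_jQ$ for $j\ne i$, and is $\frac12\deg_iQ$ for $j=i$.
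\end{lem}

\begin{proof}
The children correspond to the two steps of the filtration $N\subset N+R_{\Lambda'}\psi\subset N'$. Passing to a subgroup of index two doubles entropy, so the chain rule gives $h_\nu(Q')+h_\nu(Q'')=2h_\nu(Q)$.

The product $f_{Q'}f_{Q''}$ is the characteristic element of $R_\Lambda/I$ as an $R_{\Lambda'}$-module. Write $I=fJ$ as before, and let $\bar g$ denote the image of $g$ under $u_i\mapsto-u_i$. Consider the exact sequence
$$0\to R_\Lambda/J\to R_\Lambda/I\to R_\Lambda/(f)\to0.$$
For each prime element $\mathfrak p$ of $R_{\Lambda'}$, prime avoidance gives $g\in J$ coprime to $\mathfrak p$. Then $g\bar g\in R_{\Lambda'}$ is coprime to $\mathfrak p$ and annihilates $R_\Lambda/J$. So the first term has characteristic element $1$. The last term is presented by the matrix of multiplication by $f$ in the basis $1,u_i$, whose determinant is $f\bar f$.

Thus $f_{Q'}f_{Q''}=f\bar f$ up to a unit. Mahler measures and degrees are additive under products, and the $i$-th variable of $R_{\Lambda'}$ is $u_i^2$. The lemma follows.
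\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
If $h_\chi\ge\log2$, apply Lemma~\ref{lem:cell} to $Q_0$ and use \eqref{eqn:root}. So assume that $h_\chi<\log2$.

Define random cells $Q_0,Q_1,\dots$ by passing at each step to one of the two children with equal probability, taking the directions $1,\dots,d$ in cyclic order. By Lemma~\ref{lem:split}, $h(Q_j)$ and $D(Q_j)$ are nonnegative martingales, and
$$\E\sum_i\deg_iQ_{dn}=2^{-n}\sum_i\deg_iQ_0.$$
Hence $f_{Q_{dn}}$ is an integer multiple of a monomial with probability tending to $1$. In that case $h(Q_{dn})$ is either $0$ or at least $\log2$.

Let $\tau$ be the first $j$ with $h(Q_j)\ge\log2$. A child has at most twice the entropy of its parent, so $h(Q_\tau)\le2\log2$ when $\tau$ is finite. Optional stopping gives
$$h_\chi=\E\,h(Q_{\min(\tau,dn)})\le2\log2\cdot\Prob(\tau\le dn)+o(1).$$
By optional stopping again and Lemma~\ref{lem:cell},
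$$D(Q_0)=\E\,D(Q_{\min(\tau,dn)})\ge\tfrac16\Prob(\tau\le dn).$$
Letting $n\to\infty$, we get $\Delta(\nu)\ge D(Q_0)\ge h_\chi/(12\log2)\ge h_\chi/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}(ii)]
Let $\mu$ be invariant with $\delta=|\hat\mu(\chi)|>0$, and take $k=\lceil12/\delta^2\rceil\le13/\delta^2$. Since $|e^{2\pi it}-1|\ge4|t|$, Lemma~\ref{lem:bias} gives $\int|\chi|^2d\nu_k\le1/(4k\delta^2)\le1/48$. By Proposition~\ref{prop:explicit} and Lemma~\ref{lem:amp},
$$\tfrac19\min(1,h_\chi)\le k\Delta(\mu)\le13\Delta(\mu)/\delta^2.$$
This is the upper bound.

For the lower bound, let $K$ be the common kernel of the translates of $\chi$. Then $\hat m_K(\chi)=1$, and $\Delta(m_K)=h_\chi$ by Lemma~\ref{lem:max}(ii). So $\kappa(\chi)\ge1/h_\chi$. Part (i) gives $\kappa(\chi)\ge4/5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lehmer}]
For an ergodic automorphism of $\T^n$, the annihilator of $\chi\ne0$ is generated by a monic nonconstant factor $f$ of the characteristic polynomial. No root of $f$ is zero or a root of unity. Dobrowolski's theorem \cite{Dob} gives $h_\chi=\Mah(f)\ge c/\log^3(n+1)$ with an absolute constant $c>0$. Under Lehmer's conjecture, $h_\chi\ge c$. In both cases condition (c) holds and Theorem~\ref{thm:const}(ii) gives the stated bound.

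If Lehmer's conjecture fails, there are irreducible $f\in\Z[u]$ with $\Mah(f)$ positive and arbitrarily small. Once $\Mah(f)<\log2$, the leading and constant coefficients of $f$ are $\pm1$. Its companion matrix is then an ergodic toral automorphism of entropy $\Mah(f)$. Testing on the Dirac mass at $0$ gives $\kappa(\chi)\ge1/\Mah(f)$.
\end{proof}

\section{H\"older functions}\label{sec:holder}

In this section $X$ is abelian and $\Gamma$ is again any amenable group. We use the variables $z,z',w$ of Lemma~\ref{lem:amp} and the averaging operator
$$S\psi(x)=\int\psi(x+w)\,d\nu_k(w).$$
By the definition of $\kappa$ and Lemma~\ref{lem:amp},
\begin{equation}\label{eqn:half}
\kappa k\Delta(\mu)\le1/4\quad\Longrightarrow\quad|\hat\nu_k(\chi)|\le1/2\ \text{ for all }\chi\ne0.
\end{equation}
Constants $C_n$ depend only on $n$ and may change from line to line.

\begin{lem}\label{lem:trig}
Under the hypotheses of Theorem~\ref{thm:holder}, let $\Phi$ be a real trigonometric polynomial on $\T^n$ of degree at most $N\ge2$ in each variable. Then $\phi=\Phi\circ p$ satisfies
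$$\left|\int\phi\,d\mu-\int\phi\,dm\right|\le C_n(\log N)^{3/2}\,\|\Phi\|_\infty\big(\kappa\Delta(\mu)\big)^{1/2}.$$
\end{lem}

\begin{proof}
We may assume that $0<\kappa\Delta(\mu)\le1/4$, the other cases being trivial. Take $k=\lfloor1/(4\kappa\Delta(\mu))\rfloor\ge1/(8\kappa\Delta(\mu))$. Put
$$\psi(x)=\int\phi(x+y)\,d\mu(y)-\int\phi\,dm,$$
so that we have to bound $\psi(0)$. Define the sampling error
$$\mathcal E(z)=\sup_{t\in\T^n}\Big|\frac1k\sum_{i=1}^k\Phi(t+p(z_i))-\int\Phi(t+p(y))\,d\mu(y)\Big|.$$
By Bernstein's inequality for trigonometric polynomials, this supremum is at most twice the maximum over a fixed grid of $C_nN^n$ points. Hoeffding's inequality \cite{Hoe} and a union bound then give $\E\,\mathcal E(z)\le C_n\|\Phi\|_\infty\sqrt{(\log N)/k}$.

Since $x+z_i=(x+w)+z_i'$ for all $i$, we have $|\psi(x)-\psi(x+w)|\le\mathcal E(z)+\mathcal E(z')$ for every $x$. Hence
$$\|\psi-S\psi\|_\infty\le C_n\|\Phi\|_\infty\sqrt{(\log N)/k}.$$

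The function $\psi$ has mean zero and at most $(2N+1)^n$ nonzero Fourier coefficients. By \eqref{eqn:half},
$$\|S^j\psi\|_\infty\le2^{-j}(2N+1)^n\|\psi\|_\infty\le\tfrac12\|\psi\|_\infty$$
for some $j\le C_n\log N$. As $S$ is a contraction in the supremum norm, we conclude that
$$\|\psi\|_\infty\le2\|\psi-S^j\psi\|_\infty\le2j\|\psi-S\psi\|_\infty.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
We may assume that $\Phi$ is real. By Jackson's theorem, $\Phi=\sum_{\ell\ge1}\Phi_\ell$, where $\Phi_\ell$ is a trigonometric polynomial of degree at most $2^\ell$ in each variable and $\|\Phi_\ell\|_\infty\le C(n,\beta)2^{-\beta\ell}\|\Phi\|_\beta$. Apply Lemma~\ref{lem:trig} to each term and sum.

For the last assertion, note that the dual $M$ of a closed shift-invariant subgroup of $(\T^r)^{\Z^d}$ is a finitely generated module over the Noetherian ring $R=\Z[\Z^d]$. So it has finitely many associated primes. For $\chi\ne0$, the submodule $R\chi$ contains a character $\chi'$ whose annihilator is one of them. We have $h_\chi\ge h_{\chi'}$. The number $h_{\chi'}$ depends only on that prime, and it is positive by condition (c). Thus $\inf_{\chi\ne0}h_\chi>0$, and Theorem~\ref{thm:const}(ii) applies.
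\end{proof}

\section{A counterexample for Ornstein's metric}\label{sec:dbar}

Let $K_n$ be the field with $q_n=2^{2^{n+1}}$ elements, so that $K_0=\F_4$ and $q_{n+1}=q_n^2$. Fix additive isomorphisms $\iota_n:K_n^2\to K_{n+1}$. We identify the given subgroup of $\Gamma$ with the additive group $L=\bigoplus_{n\ge0}K_n$. Put $L_0=0$ and $L_n=K_0\oplus\dots\oplus K_{n-1}$. Then $|L_n|=q_n/4$.

We define subgroups $V_n\subset\F_4^{L_n}$ and homomorphisms $\sigma_n:V_n\to K_n$ by induction. Let $V_0=K_0$ and let $\sigma_0$ be the identity. A word $v$ on $L_{n+1}$ is a family $(v_t)_{t\in K_n}$ of words on $L_n$, where $v_t(\ell)=v(\ell+t)$. We let $v\in V_{n+1}$ if every $v_t$ lies in $V_n$ and there are $a,b,c\in K_n$ with
$$\sigma_n(v_t)=a+bt+ct^2\quad\text{for all }t\in K_n.$$
These coefficients are unique, and we put $\sigma_{n+1}(v)=\iota_n(b,c)$.

\begin{lem}\label{lem:code}
The map $\sigma_n$ is surjective. Both $V_n$ and $\sigma_n$ are invariant under translations by $L_n$. If $\sigma_n(v)\ne0$, then $v$ is nonzero on at least one third of $L_n$.
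\end{lem}

\begin{proof}
Surjectivity is clear by induction. Translating $v\in V_{n+1}$ by an element of $L_n$ translates each $v_t$ and leaves $\sigma_n(v_t)$ unchanged. Translating by $s\in K_n$ replaces $t$ by $t+s$. In characteristic two this changes only the coefficient $a$. This proves the invariance.

If $(b,c)\ne(0,0)$, then $\sigma_n(v_t)$ vanishes for at most two values of $t$. By induction, a word $v\in V_n$ with $\sigma_n(v)\neq0$ is nonzero on a proportion at least $\prod_{j<n}(1-2/q_j)\ge1-\sum_j2/q_j>1/3$ of $L_n$.
\end{proof}

Let $\Gamma$ act on $\F_4^\Gamma$ by $(\gamma x)(\gamma')=x(\gamma'\gamma)$, and define the closed invariant subgroup
$$X=\{x\in\F_4^\Gamma:(\gamma x)|_{L_n}\in V_n\text{ for all }\gamma\in\Gamma\text{ and }n\ge0\}.$$

\begin{lem}\label{lem:cpe}
The restriction map $X\to V_n$ is onto, and $X$ has completely positive entropy.
\end{lem}

\begin{proof}
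Given $v\in V_n$, form the word on $L_{n+1}$ with $v_t=v$ for all $t$. It lies in $V_{n+1}$, and $\sigma_{n+1}$ vanishes on it. By induction, its extension by zero to $L_j$ lies in $\ker\sigma_j$ for every $j>n$. So its extension by zero to $\Gamma$ lies in $X$. This proves the first claim. The conditions defining $X$ involve each coset $L\gamma$ separately, so it also shows that finitely supported points are dense in $X$.

Let $\chi$ be a nonzero character. It takes two values and depends on the coordinates in a finite set $W$. Choose $y\in X$ with finite support $W'$ and $\chi(y)\ne0$. Every finite $F\subset\Gamma$ has a subset $T$ with $|T|\ge|F|/(2|W||W'|+1)$ such that $W\gamma\cap W'\gamma'=\emptyset$ for distinct $\gamma,\gamma'\in T$. For $\gamma,\gamma'\in T$, the character $\chi\circ\gamma$ is nonzero at $(\gamma')^{-1}y$ exactly when $\gamma=\gamma'$. So the characters $\chi\circ\gamma$ with $\gamma\in T$ are independent fair bits under $m$, and
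$$h_\chi\ge\frac{\log2}{2|W||W'|+1}.$$
This verifies condition (c) of Theorem~\ref{thm:main}, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dbar}]
(i) Define an equivariant homomorphism $p_n:X\to K_n^\Gamma$ by $p_n(x)(\gamma)=\sigma_n((\gamma x)|_{L_n})$. Let $m_n$ be the Haar measure of its kernel. By Lemma~\ref{lem:code}, $p_n(x)$ is constant on the cosets $L_n\gamma$. We may compute entropy along F\o lner sets that are unions of such cosets. Lemma~\ref{lem:max}(ii) then gives
$$\Delta(m_n)=h\big((p_n)_*m\big)\le\frac{\log q_n}{|L_n|}\longrightarrow0.$$

Under $m$ the symbol $\sigma_n(x|_{L_n})$ is uniform on $K_n$, while under $m_n$ it is zero. In any joining, therefore, the two points have different symbols with probability $1-1/q_n\ge3/4$. When they do, they differ on a third of $L_n$ by Lemma~\ref{lem:code}. By invariance, $\bar d(m_n,m)\ge1/4$.

(ii) Suppose that $(X,m)$ is a factor of a Bernoulli shift. A Bernoulli shift of $\Gamma$ restricts to a Bernoulli shift of $L$. So $x|_L$ is an $L$-equivariant function of an i.i.d.\ process $\omega$ indexed by $L$. Given $\epsilon>0$, choose $j$ and a function of $\omega|_{L_j}$ that agrees with the symbol of $x$ at the identity with probability at least $1-\epsilon$. Its translates define a process $x'$ on $L$. The restrictions of $x'$ to the cosets of $L_j$ are independent, and $\Prob(x(\ell)\ne x'(\ell))\le\epsilon$ for each $\ell\in L$.

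For $n>j$ fix a subgroup $K_n'\subset K_n$ of index two. For a word $v$ on $L_n$, let $\rho(v)$ be its normalized Hamming distance to $\sigma_n^{-1}(K_n')$. By Lemmas~\ref{lem:code} and \ref{lem:cpe}, $\rho(x|_{L_n})$ is zero with probability $1/2$ and at least $1/3$ otherwise. Hence $\E|\rho(x|_{L_n})-c|\ge1/6$ for every constant $c$.

On the other hand, $\rho(x'|_{L_n})$ is a function of $r=[L_n:L_j]$ independent blocks, each of which can change it by at most $1/r$. By the Efron--Stein inequality its variance is at most $1/r$. Taking $c$ to be its mean, we obtain $1/6\le\epsilon+r^{-1/2}$. This is false for $\epsilon=1/12$ and large $n$.
\end{proof}

\section{Estimate for exceptional sets}

In this section we prove Theorem~\ref{thm:dim}. By Corollary~\ref{cor:lehmer}, $\kappa\le C_n$ for every ergodic automorphism of $\T^n$. We repeat the argument of \S\ref{sec:holder} with square roots, which makes it sensitive to small sets.

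\begin{lem}\label{lem:hole}
If $\mu$ is invariant and $\mu(B(x_0,\delta))=0$, then $\Delta(\mu)\ge c_n\delta^n/\log^3(1/\delta)$.
\end{lem}

\begin{proof}
Let $\phi(t)=\prod_{i=1}^n\max(0,1-|t_i|/\delta)$. Its Fourier coefficients are nonnegative with sum $1$, and its integral is $\delta^n$. Put $\psi(x)=\int\phi(x+y)\,d\mu(y)$, so that $\psi(-x_0)=0$. Let $k$ satisfy $\kappa k\Delta(\mu)\le1/4$. By \eqref{eqn:half} we have $|S^j\psi-\delta^n|\le2^{-j}$. So $S^j\psi\ge\delta^n/2$ everywhere for some $j\le C_n\log(1/\delta)$. Put
$$\mathcal E(z)=\sup_x\Big|\Big(\frac1k\sum_{i=1}^k\phi(x+z_i)\Big)^{1/2}-\psi(x)^{1/2}\Big|.$$
As before, $\psi(x+w)^{1/2}\le\psi(x)^{1/2}+\mathcal E(z)+\mathcal E(z')$. Applying Minkowski's inequality $j$ times gives $(S^j\psi)^{1/2}\le\psi^{1/2}+2j\|\mathcal E\|_2$. At the point $-x_0$ this yields
\begin{equation}\label{eqn:hole}
\delta^n/2\le4j^2\,\E\,\mathcal E^2.
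\end{equation}

For an average $\bar\zeta$ of $k$ i.i.d.\ variables in $[0,1]$ with mean $a$, we have
$$\Prob\big(|\bar\zeta^{1/2}-a^{1/2}|\ge s\big)\le2e^{-ks^2}.$$
This follows from \cite[Theorem~1]{Hoe}, since the relative entropy of Bernoulli laws with means $b$ and $a$ is at least $(\sqrt b-\sqrt a)^2$. The function $\phi$ is $(n/\delta)$-Lipschitz. Restricting $x$ to a grid of mesh at most $\delta/k$ therefore changes $\mathcal E$ by at most $2\sqrt{n/k}$. A union bound over the grid gives $\E\,\mathcal E^2\le C_n\log(k/\delta)/k$.

This contradicts \eqref{eqn:hole} when $k=\lceil C\delta^{-n}\log^3(1/\delta)\rceil$ and $C$ is large in terms of $n$. For this $k$ we must have $\kappa k\Delta(\mu)>1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The set $E=E(x_0,\delta)$ is compact and $A(E)\subset E$. We may assume it is nonempty. Invariant measures on $E$ give no mass to $B(x_0,\delta)$. So the first estimate follows from Lemma~\ref{lem:hole} and the variational principle.

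Put $\theta=h(m)-h_{\rm top}(A|_E)$. Fix $\eta>0$ and a small $\epsilon>0$. For large $j$, the set $E$ is covered by $e^{j(h(m)-\theta+\eta)}$ Bowen balls of length $j$ and radius $\epsilon$. The concentric Bowen balls of radius $2\epsilon$ cover the neighborhood of $E$ of radius $\epsilon\|A\|^{-j}$. Each of them has volume $O(e^{-jh(m)})$, because $e^{h(m)}$ is the Jacobian of $A$ along its unstable space. So this neighborhood has volume $O(e^{-j(\theta-\eta)})$. Hence the upper box dimension of $E$ is at most $n-(\theta-\eta)/\log\|A\|$. Letting $\eta\to0$ gives the second estimate.
\end{proof}

\end{document}
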